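# Almost Independent Hashing in Constant Time and Constant Space

Claude

*Autonomous unpublished manuscript*

## Abstract

Constant-time hash functions with strong high-probability guarantees have relied on random tables of size $u^{\Omega(1)}$, where $u$ is the size of the key universe. We construct a hash function that is stored in $O(1)$ words, is evaluated with $O(1)$ word operations, and has bias $1/\mathrm{poly}(u)$ on every set of $\mathrm{polylog}(u)$ keys. In particular, it yields $1/\mathrm{poly}(u)$-almost $\log u$-wise independent bits with optimal seed length and optimal time. The best previous time with this seed length was $O(\log\log u)$ [Meka, Reingold, Rothblum, and Rothblum, ICALP'14]. We use Boolean operations, shifts, addition, and carry-less multiplication.

As a consequence, sampling-based estimation needs no large tables. With constant time per key and space $\mathrm{poly}(k,\log u)$, HyperLogLog and one-permutation hashing with $k$ buckets satisfy every tail bound that they satisfy under fully random hashing, up to a factor arbitrarily close to 1 and an added error probability of $1/\mathrm{poly}(u)$.

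## 1 Introduction

A sampling-based estimator is usually analyzed as if its hash function were fully random. An implementation needs a substitute that is fast and small, and that fails so rarely that we can afford a union bound over many sets. For keys from a universe $[u]$, a natural target is failure probability $u^{-\gamma}$ for any desired constant $\gamma$. This leads to the following question.

> *Can a constant-time hash function give such guarantees without tables of size $u^{\Omega(1)}$?*

Our starting point is the work of Aamand, Bercea, Houen, Klausen, and Thorup [ABHKT24] on Tornado Tabulation [BBKHT23]. With $c+b+3$ tables of size $s=u^{1/c}$, they show that threshold sampling obeys a Chernoff bound with the classic exponent, up to an added error probability of roughly $(3/s)^b$. The time grows with $c$, so constant time requires $s=u^{\Omega(1)}$, even for a sample of only $O(\log u)$ keys. Earlier tabulation schemes with strong concentration [DKRT15, AKKRT20, HT22] have the same limitation. We answer the question in the affirmative.

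**The model.** We use a word RAM with word length $w$ and $u=2^w$. Its operations are memory access, bitwise Boolean operations, shifts, integer addition, and *carry-less multiplication*, which multiplies polynomials over $\mathbb F_2$. The last is a machine instruction on current processors, and unit-cost finite-field arithmetic has been used for limited independence before [CP14]. Throughout, $\gamma$ is an arbitrary constant positive integer, and hidden constants depend on it.

### 1.1 Almost Independence

The *bias* of a random bit $b$ is $|\mathbb E(-1)^b|$. A hash function is *$(t,\varepsilon)$-biased* if, for any $t$ or fewer keys, the XOR of any nonempty collection of their hash bits has bias at most $\varepsilon$.

Naor and Naor [NN93] and Alon, Goldreich, Håstad, and Peralta [AGHP92] showed that $O(1)$ random words suffice for $\varepsilon=1/\mathrm{poly}(u)$, but the usual evaluation takes $\Theta(\log u)$ operations. Meka, Reingold, Rothblum, and Rothblum [MRRR14] reduced the time to $O(\log\log u)$ for almost $\log u$-wise independent bits. For $t=u$, they obtained time $O((\log\log u)^2)$ with $O(\log\log u)$ words. To our knowledge, these are the best published bounds. For constant bias, Thorup [Tho18] showed that one multiplication and one comparison give a distinguisher.

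**Our Technical Contribution.** We reach constant time with polynomially small bias.

**Theorem 1.** *For $w\le t\le u$, there is a $(t,u^{-\gamma})$-biased hash function $h:[u]\to\{0,1\}^{\gamma w}$ whose space in words and worst-case evaluation time are both*
$$O\Big(1+\log\frac{\log t}{\log w}\Big).$$
*In particular, both are $O(1)$ when $t=\mathrm{polylog}(u)$.*

It follows that whenever $k\ell=O(w)$, we get $\ell$-bit hash values that are within statistical distance $u^{-\gamma}$ of fully random on any $k$ keys, in constant time and space. Both bounds are optimal up to constant factors, since $w$ almost uniform bits require about $w$ random bits. For $t=u$, the theorem improves the time of [MRRR14] to $O(\log\log u)$ with the same space.

### 1.2 Local Uniformity and Concentrated Selection

The framework of [DKRT15, ABHKT24] asks for two properties. The number of selected keys should be concentrated, and the hash function should be fully random on those keys. We first consider a fixed set of keys.

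**Theorem 2.** *For $w\le n\le u$ and $\ell\le\gamma\log n$, there is a hash function $f:[u]\to\{0,1\}^\ell$, stored in $O(n^{1+1/\gamma})$ words and evaluated in constant time, that is within statistical distance $u^{-\gamma}$ of fully random on every set of at most $n$ keys.*

The uniform hashing of Pagh and Pagh [PP08] has failure probability $1/\mathrm{poly}(n)$. The error in Theorem 2 is $1/\mathrm{poly}(u)$, even for $n=\log u$. From it we obtain both properties for threshold sampling.

**Theorem 3.** *For every $s\ge1$ there is a hash function $h$, stored in $(sw)^{O(1)}$ words, whose values are $\gamma w$-bit fractions in $[0,1)$ and which has the following properties. Let $A\subseteq[u]$, let $p>0$ be a $\gamma w$-bit threshold with $\mu=p|A|\le s$, and let $X=\{x\in A\mid h(x)<p\}$.*

1. *For $0\le\delta\le1$, we have $\Pr\big[\,\big||X|-\mu\big|\ge\delta\mu+1\,\big]\le 2\exp(-\mu\delta^2/3)+u^{-\gamma}$.*
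2. *Up to statistical distance $u^{-\gamma}$, the hash values of the keys in $X$ are independent and uniform below $p$, given $X$.*
3. *For every key $x$, testing $h(x)<p$ takes constant expected time.*

**Limitations.** Our constants and the exponents in the space bounds are large, so the results are theoretical. The time in Theorem 3 is expected, whereas it is worst-case in our other theorems. We do not obtain constant time for $t=u$ in Theorem 1, and we do not know how to replace carry-less multiplication by integer multiplication.

### 1.3 Relationship to Highly Independent Hashing

Siegel [Sie04] proved that $k$-independent hashing with word-sized values and $r<k$ probes needs space about $k(u/k)^{1/r}$. The constructions of [Sie04, Tho13, CPT15] accordingly use $u^{\Omega(1)}$ space when the time is constant. Theorem 1 avoids this lower bound because it allows a small additive error and makes only $O(w)$ bits jointly uniform at a time. Our applications show that this is enough for sampling.

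### 1.4 Roadmap of the Paper

Section 2 states our result for $k$-partition sketches. Section 3 contains preliminaries, and Section 4 outlines the construction. Section 5 develops the tools, and Section 6 proves the central lemma. We prove Theorem 1 in Section 7 and the other theorems in Section 8.

## 2 Applications to Hash-Based Sampling and Estimation

The most demanding application in [ABHKT24] is *$k$-Partition-Min*. Here $k$ is a power of two, and a hash value consists of a bucket in $[k]$ and a *local value*. We take local values from $\{1/R,2/R,\dots,1\}$, where $R=u^{\gamma+4}$.

For each nonempty bucket, the *sketch* of a set $A$ records the key with the smallest local value, called the *min-key*. Ties go to the smaller key. The sketch also records that local value, except that all values above $1/2$ are recorded as one symbol. Thus it determines both the HyperLogLog registers [FFGM07] and the vector-$k$ sample of one-permutation hashing [LOZ12].

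**Theorem 4.** *For every $k$ and $0<\eta\le1$, there is a hash function $h$, stored in $(kw/\eta)^{O(1)}$ words and evaluated in worst-case constant time, such that for every $A\subseteq[u]$ and every event $\mathcal E$ determined by the sketch of $A$,*
$$\Pr_h[\mathcal E]\le(1+\eta)\Pr_{\text{fully random}}[\mathcal E]+u^{-\gamma}.$$

**Counting Distinct Elements.** Every tail bound for an estimator based on the HyperLogLog registers carries over with the same exponent. The estimator need not be monotone.

**Frequency and Similarity.** Two sets $A$ and $B$ have the same min-key in a bucket exactly when the min-key of $A\cup B$ in that bucket lies in $A\cap B$. Theorem 4 for $A\cup B$ therefore covers the estimate of their Jaccard similarity. With $k=O(\varepsilon^{-2}\log u)$, we get additive error $\varepsilon$ with probability $1-1/\mathrm{poly}(u)$, using constant time per key and $\mathrm{poly}(1/\varepsilon,\log u)$ space.

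## 3 Preliminaries: Small Bias

Logarithms are base 2. We assume that $w$ exceeds a constant depending on $\gamma$, since otherwise a fully random table has constant size. Operations on strings of $O(w)$ bits take constant time. Bits are numbered from 0, starting with the least significant. Hash bits and bit vectors are added over $\mathbb F_2$ unless we say otherwise.

A random string is *$\varepsilon$-biased* if every nonzero linear form in its bits has bias at most $\varepsilon$. The *weight* $\|F\|$ of a real function on bit strings is the least value of $\sum_i|a_i|$ over representations $F=\sum_i a_i\mathbf 1_{V_i}$ in which the $V_i$ are affine subspaces. Weight is subadditive and submultiplicative.

**Observation 5.** *If $Z$ is $\varepsilon$-biased and $Z^*$ is uniform, then $|\mathbb EF(Z)-\mathbb EF(Z^*)|\le\varepsilon\|F\|$.*

*Proof.* The indicator of an affine subspace is an average of signed characters. The expectation of each character changes by at most $\varepsilon$. ∎

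In particular, an $\varepsilon$-biased string of $n$ bits is within statistical distance $2^n\varepsilon$ of uniform.

If $N$ is a sum of pairwise independent indicators with mean $\nu>0$, then its variance is at most $\nu$. Hence
$$\mathbb E(N/\nu-1)^2\le\frac1\nu,\qquad \Pr[N=0]\le1-\frac{\nu^2}{\mathbb EN^2}\le\frac1{1+\nu}.\tag{1}$$

## 4 Technical Contribution

As in [NN93], it suffices to map keys to strings $v(x)$ of $O(w)$ bits so that, for each fixed nonempty set $T$ of at most $t$ keys, $\sum_{x\in T}v(x)\ne0$ with probability $1-2^{-\Omega(w)}$. A small-bias linear map applied to $v(x)$ then gives the hash value.

**Why Carries Are Needed.** A constant number of Boolean operations, fixed shifts, and carry-less multiplications computes a polynomial of constant degree in the key bits. Such a polynomial sums to zero over a subspace of constant dimension. Addition escapes this restriction: a carry travels along a run of ones, so one addition evaluates ANDs of all lengths. This use of carries is familiar from bit-parallel string matching [Mye99].

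**The Obstacle.** Asking for a run of about $\log|T|$ random ones isolates a key of $T$ with constant probability, as in [VV86, NN93]. However, a word has room for only $w/\log|T|$ disjoint windows of this length. To reach error $2^{-\Omega(w)}$, each window must contribute a factor $|T|^{-\Omega(1)}$ rather than a constant. Moreover, $|T|$ is unknown.

**The High-Level Analysis.** We compute $O(w)$ bits $\psi_j(x)$, each a random function of the length of the run ending at position $j$. We then consider all products $\psi_j(x)\psi_{j'}(x)$, which can be compressed to $O(w)$ bits in constant time.

If every product sums to zero over $T$, then the functions $\psi_j$ span a self-orthogonal space $U\subseteq\mathbb F_2^T$. We rule out each $U$ by a dichotomy.

- If $U$ contains few disjoint small sets, then a random small set is unlikely to lie in $U$.
- If $U$ contains many, then a random sparse set is likely to meet one of them in a single key, and so does not lie in $U^\perp$.

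Both cases need only second moments, and both give a factor $|T|^{-\Omega(1)}$ per window. For $|T|=O(w^{1/3})$, we can take a union bound over all $U$. Larger sets are first subsampled to this size.

## 5 Building Blocks

Fix $m=100(\gamma+1)w$.

### 5.1 Fast Matrices

**Lemma 6.** *For any dimensions of size $O(w)$, there is a random matrix $M$ over $\mathbb F_2$ whose entries form a $2^{-4m}$-biased string. It is stored in $O(1)$ words, and $Mx$ is computed in constant time.*

We call such a matrix *fast*.

*Proof.* Let $N=10m$. Take independent uniform bits $a_i$, $b_i$, and $z_i$, with negative indices where needed. Define
$$(Bx)_k=\sum_j b_{k-j}x_j\quad(0\le k<N),\qquad (Mx)_i=\sum_{k=0}^{N-1}a_{i-k}\,z_k\,(Bx)_k.$$
This takes two carry-less multiplications and one AND. For $x\ne0$, the Toeplitz product $Bx$ is uniform.

Every nonzero linear form in the entries of $M$ can be written as $\sum_i(Mv_i)_i$, with vectors $v_i$ that are not all zero. Put $v_i=0$ for out-of-range $i$, and let $i_0$ be the least index with $v_{i_0}\ne0$. Given $b$ and $z$, the form is linear in $a$. It is therefore unbiased unless all its coefficients vanish.

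The coefficient of $a_{i_0-k}$ is
$$z_k(Bv_{i_0})_k+\sum_{k'>k}z_{k'}(Bv_{i_0-k+k'})_{k'}.$$
Let $W$ be the number of ones in $Bv_{i_0}$. By triangularity, these coefficients include $W$ linearly independent forms in $z$. They all vanish with probability at most $2^{-W}$. The bias is thus at most $\mathbb E2^{-W}=(3/4)^N\le2^{-4m}$. ∎

### 5.2 Compressing Products

Multiplying two random linear forms is a standard way to sketch a tensor product; see, e.g., [KK12]. Fast matrices let us do this $m$ times at once. We write $\wedge$ for bitwise AND.

**Lemma 7.** *Let $\phi,\phi'$ be fixed maps from keys to strings of $O(w)$ bits, and suppose that $\sum_{x\in T}\phi_j(x)\phi'_{j'}(x)=1$ for some $j,j'$. If $M,M'$ are independent fast matrices with $m$ rows, then*
$$\Pr\Big[\sum_{x\in T}\big(M\phi(x)\wedge M'\phi'(x)\big)=0\Big]\le(3/4)^m+2\cdot2^{-4m}.$$

*Proof.* Let $Q=\sum_{x\in T}\phi(x)\phi'(x)^\top$. Its row $Q_j$ is nonzero. Bit $i$ of the sum in the lemma is $M_iQM_i'^\top$, where $M_i$ and $M_i'$ denote rows.

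Let $I=\{i\mid Q_jM_i'^\top=1\}$. For $i\in I$, the vector $QM_i'^\top$ is nonzero. Given $M'$, a zero sum therefore imposes $|I|$ independent linear equations on $M$. By Observation 5, they hold with probability at most $2^{-|I|}+2^{-4m}$.

As a function of $M'$, the quantity $2^{-|I|}=\prod_i\big(\tfrac12+\tfrac12[i\notin I]\big)$ has weight at most 1. Its mean for a uniform matrix is $(3/4)^m$. A second application of Observation 5 completes the proof. ∎

### 5.3 Windows

Let $M$ be a fast $m\times(w+1)$ matrix, and let $y(x)=M(x,1)$. The *ideal mean* of a function of $M$ is its expectation when $M$ is replaced by a uniform matrix. In that case the rows are independent, and the vectors $y(x)$ are uniform and pairwise independent.

Prescribing bits of $y(x)$ is an affine condition on $M$. Suppose that $N$ counts the keys of a set $S$ for which $a$ given bits of $y(x)$ take prescribed values, and let $\nu=|S|2^{-a}$. Then, by (1),
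$$(N/\nu-1)^2\text{ has ideal mean at most }1/\nu\text{ and weight at most }(2^a+1)^2.\tag{2}$$

For $L\le m/2$, the *windows of length $L$* are the $\lfloor m/L\rfloor$ blocks of positions $\{iL,\dots,iL+L-1\}$.

**Lemma 8.** *For each window $i$, let $\Phi_i\ge0$ depend only on the rows of $M$ in that window. Suppose that each $\Phi_i$ has ideal mean at most $2^{-\alpha L}$ and weight at most $2^{3L}$. Then $\mathbb E\prod_i\Phi_i\le2^{-\alpha m/2}+2^{-m}$.*

*Proof.* There are at least $m/(2L)$ windows, and they are independent in a uniform matrix. The product therefore has ideal mean at most $2^{-\alpha m/2}$. Its weight is at most $2^{3m}$, so Observation 5 applies. ∎

### 5.4 Carries and Selectors

For $y,g\in\{0,1\}^m$, define $\mathrm{fill}(y,g)\in\{0,1\}^m$ as follows. Its bit $j$ is $g_i$, where $i\le j$ is the largest position with $y_i=0$. If there is no such position, the bit is 0.

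This takes one addition. Let $G=g\wedge\neg y$, and add $G$ and $G\vee y$ as integers. A position with $y_j=1$ passes on its incoming carry, and a position with $y_j=0$ emits the carry $g_j$. The carries are read off by XORing the sum with $y$ and shifting right by one.

Let $F$ have ones exactly at the multiples of $L$. The *selector* of length $L$ is
$$\pi_L(x)=\mathrm{fill}(y(x)\wedge\neg F,\;F).$$
For $0\le a<L$, its bit $iL+a$ equals $y_{iL+1}(x)\cdots y_{iL+a}(x)$. We say that a coordinate *selects* the keys on which it equals 1.

**Lemma 9.** *Let $L$ be even with $8\le L\le m/2$, and let $1\le|T|\le2^L$. Except with probability $2^{-m/8}+2^{-m}$, some coordinate of $\pi_L$ selects between $1$ and $2^{L/2}$ keys of $T$.*

*Proof.* If $|T|\le2^{L/2}$, use coordinate 0, which is always 1. Otherwise, choose $a$ such that $\nu=|T|2^{-a}$ lies in $(2^{L/2-2},2^{L/2-1}]$. Then $a\le L/2+1<L$.

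Let $N_i$ count the keys selected by coordinate $iL+a$, and put $\Phi_i=(N_i/\nu-1)^2$. If this coordinate fails, then $\Phi_i\ge1$. By (2), the ideal mean of $\Phi_i$ is at most $2^{-L/4}$, and its weight is at most $2^{3L}$. Now apply Lemma 8 and Markov's inequality. ∎

## 6 Runs

Let $g\in\{0,1\}^m$ be uniform and independent of $M$, and define
$$\psi(x)=\mathrm{fill}(y(x),g).$$
Fix a set $T$ with $2^{55}\le|T|\le m^{1/3}$. We identify subsets of $T$ with vectors in $\mathbb F_2^T$. Each coordinate $\psi_j$, restricted to $T$, is such a vector. Orthogonality refers to the standard inner product over $\mathbb F_2$.

**Lemma 10.** *For every subspace $U\subseteq\mathbb F_2^T$, there is a choice of $V\in\{U,U^\perp\}$ such that*
$$\Pr[\psi_j\in V\text{ for all }j]\le2^{-m/88}+2^{-m}.$$

*Proof.* Let $\tau=\lfloor\log|T|\rfloor$ and $d=\lfloor\tau/11\rfloor\ge5$. Call a set *small* if it is nonempty and has at most $2^{3d+1}$ keys. Fix a maximal family $\mathcal B$ of pairwise disjoint small sets belonging to $U$, and let $B$ be its union. We distinguish two cases.

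- **Case 1:** $|B|\le2^{\tau-3d}$. Put $V=U$ and $S=T$.
- **Case 2:** $|B|>2^{\tau-3d}$. Put $V=U^\perp$ and $S=B$.

In both cases, let $a=\lfloor\log|S|\rfloor-2d$. Then $a>0$ and $a+d\le\tau-d$.

We use windows of length $\tau$. Consider a window with last position $j$. Let $C$ be the set of keys $x\in T$ for which $y(x)$ has ones in the $a$ positions ending at $j$. For $0\le i<d$, let $E_i\subseteq C$ consist of the keys whose run of ones ending at $j$ has length exactly $a+i$. The sets $E_i$ are disjoint. They and $C$ depend only on the rows in the window.

**Good windows.** Call the window *good* if every $E_i$ meets $S$ and the following holds.

- In Case 1, $C\cap B=\emptyset$ and $|C|\le2^{3d+1}$.
- In Case 2, no member of $\mathcal B$ contains two keys of $C$.

We claim that in a good window, $E_0,\dots,E_{d-1}$ are linearly independent modulo $V$. Let $E$ be the union of a nonempty subcollection of them.

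In Case 1, $E$ is small and disjoint from $B$. Hence $E\notin U$ by maximality of $\mathcal B$.

In Case 2, $E$ contains a key of some member of $\mathcal B$. Since $E\subseteq C$, it contains exactly one key of that member. The member lies in $U$, so $E\notin U^\perp$. This proves the claim.

**Fixing $M$, with $g$ random.** For $x\in E_i$, we have $\psi_j(x)=g_{j-a-i}$. Thus
$$\psi_j=\sum_{i<d}g_{j-a-i}\,E_i+\rho,$$
where $\rho$ depends only on $M$ and on the other bits of $g$ in positions at most $j$. Call the $d$ displayed bits of $g$ *designated*. They lie in the window.

Fix all bits of $g$ that are not designated in any window. Then reveal the designated bits one window at a time, in increasing order of position. At each window, $\rho$ is already determined. If the window is good, at most one of the $2^d$ settings of its designated bits puts $\psi_j$ in $V$. Consequently,
$$\Pr[\psi_j\in V\text{ for all }j\mid M]\le2^{-d\cdot\#\{\text{good windows}\}}.\tag{3}$$

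**Averaging over $M$.** Let $\nu_i=|S|2^{-a-i-1}\ge2^{2d-i-1}$. For each window, define
$$\Phi=2^{-d}+\sum_{i<d}\Big(\frac{|E_i\cap S|}{\nu_i}-1\Big)^2+\Xi.$$
In Case 1, let $\Xi=|C\cap B|+2^{-3d-1}|C|$. In Case 2, let $\Xi$ count the pairs of keys of $C$ that lie in a common member of $\mathcal B$. We always have $\Phi\ge2^{-d}$, and $\Phi\ge1$ if the window is not good. So (3) is at most the product of $\Phi$ over all windows.

By (2), the sum over $i$ has ideal mean at most $\sum_i1/\nu_i\le2\cdot2^{-d}$. In Case 1, we have $a=\tau-2d$, and the ideal mean of $\Xi$ is at most
$$2^{\tau-3d}\,2^{-a}+2^{-3d-1}\,2^{\tau+1}\,2^{-a}=2\cdot2^{-d}.$$
In Case 2, let $b=\lfloor\log|B|\rfloor\ge\tau-3d\ge8d$, so that $a=b-2d$. At most $2^{b+3d+1}$ pairs lie in a common member. The ideal mean of $\Xi$ is therefore at most
$$2^{b+3d+1}\,2^{-2a}=2^{7d+1-b}\le2\cdot2^{-d}.$$

In both cases, $\Phi$ has ideal mean at most $5\cdot2^{-d}\le2^{-d/2}\le2^{-\tau/44}$. Its weight is at most $1+d\,4^\tau+|T|^2\le2^{3\tau}$. Lemma 8 with $\alpha=1/44$ gives the result. ∎

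**Corollary 11.** *Except with probability $2^{-m/100}$, there are $j,j'$ with $\sum_{x\in T}\psi_j(x)\psi_{j'}(x)=1$.*

*Proof.* If all these sums vanish, then the span $U$ of the $\psi_j$ satisfies $U\subseteq U^\perp$. Thus every $\psi_j$ lies in both $U$ and $U^\perp$. There are at most $2^{|T|^2}\le2^{m^{2/3}}$ subspaces of $\mathbb F_2^T$. By Lemma 10 and a union bound, the probability is at most
$$2^{m^{2/3}}\big(2^{-m/88}+2^{-m}\big)\le2^{-m/100}.\qquad∎$$

## 7 Proof of Theorem 1

**The hash function.** Form a list of maps $\phi^{(1)},\dots,\phi^{(D)}$ consisting of:

- an independent selector $\pi_L$ for each power of two $L$ with $\frac13\log m<L<2\log t$;
- one further independent map $\psi$, listed twice;
- 55 copies of the map $x\mapsto(x,\neg x)$.

Append a constant bit 1 to each map. We have $D=O(1+\log(\log t/\log w))$. Using fresh independent fast matrices, define
$$v^{(0)}(x)=1,\qquad v^{(i)}(x)=M^{(i)}v^{(i-1)}(x)\wedge M'^{(i)}\phi^{(i)}(x),\qquad h(x)=M^*v^{(D)}(x).$$
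Here $M^*$ has $\gamma w$ rows, and the other matrices have $m$ rows. The space and the evaluation time are $O(D)$.

Fix a nonempty set $T$ of at most $t$ keys.

**Finding an odd product.** We choose a coordinate $j_i$ in each map so that
$$\sum_{x\in T}\prod_{i=1}^D\phi^{(i)}_{j_i}(x)=1.\tag{4}$$
For any map that we do not need, we choose its constant bit.

Apply Lemma 9 to the selectors in decreasing order of length, each time to the keys selected so far. This set is independent of the next selector. Unless an application fails, we are left with a nonempty set $T'$ of at most $m^{1/3}$ keys. If the list has no selectors, then $T'=T$ already has this size.

If $|T'|\ge2^{55}$, Corollary 11 supplies coordinates for the two copies of $\psi$, except with probability $2^{-m/100}$. Otherwise, repeatedly take a key bit on which the remaining keys disagree, and select the less frequent value. After at most 55 steps, exactly one key remains. In both cases, (4) holds.

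**Preserving it.** Condition on the maps and on coordinates satisfying (4). Let
$$T_i=\{x\in T\mid\phi^{(i')}_{j_{i'}}(x)=1\text{ for all }i'>i\}.$$
Then $T_D=T$, and (4) says that $\sum_{x\in T_0}v^{(0)}(x)\ne0$.

Suppose that $\sum_{x\in T_{i-1}}v^{(i-1)}(x)\ne0$. Then, for some $j$,
$$\sum_{x\in T_i}v^{(i-1)}_j(x)\,\phi^{(i)}_{j_i}(x)=1.$$
Lemma 7 gives $\sum_{x\in T_i}v^{(i)}(x)\ne0$, except with the probability stated there.

We have used $O(\log w)$ steps, each failing with probability at most $2^{-m/100}=u^{-\gamma-1}$. Therefore
$$\Pr\Big[\sum_{x\in T}v^{(D)}(x)=0\Big]\le u^{-\gamma}/2.\tag{5}$$

**The bias.** Consider the XOR of a nonempty collection of hash bits of at most $t$ keys. Let $T^{[i]}$ be the set of keys whose bit $i$ is included. The XOR equals
$$\sum_iM_i^*\sum_{x\in T^{[i]}}v^{(D)}(x).$$
Apply (5) to one nonempty $T^{[i]}$. Except with probability $u^{-\gamma}/2$, the XOR is a nonzero linear form in the entries of $M^*$. Its bias is thus at most $u^{-\gamma}/2+2^{-4m}\le u^{-\gamma}$. ∎

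## 8 Proofs of Theorems 2, 3, and 4

### 8.1 Proof of Theorem 2

We use the splitting technique of [DM90, DR09]. Let $D$ be the least power of two that is at least $n^{1+1/\gamma}$. Take independent $(w^2,\varepsilon)$-biased functions $e:[u]\to[D]$ and $f_j:[u]\to\{0,1\}^\ell$ for $j\in[D]$. Define
$$f(x)=f_{e(x)}(x).$$
For $\varepsilon=u^{-O(1)}$, Theorem 1 gives the claimed time and space.

Fix a set of at most $n$ keys, and let $K=\lceil\gamma(\gamma+2)w/\log n\rceil$. Then $K<w^2$ and $n^K=u^{O(1)}$. By Observation 5, the probability that some $K+1$ keys share a value of $e$ is at most
$$n^{K+1}(D^{-K}+\varepsilon)\le u^{-\gamma-1}+u^{O(1)}\varepsilon.$$
Otherwise, each $f_j$ is used on at most $K$ keys. On them it is within statistical distance $2^{K\ell}\varepsilon=u^{O(1)}\varepsilon$ of fully random. At most $n$ of the $f_j$ are used, and they are independent. Taking $\varepsilon$ to be a sufficiently small inverse power of $u$ completes the proof. ∎

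### 8.2 Balancing Large Sets

A function that is uniform on small sets also balances large sets. The proof uses the symmetrization idea of [VC71].

**Lemma 12.** *Let $0<\xi\le1$ and $16(\gamma+3)Gw/\xi^2\le n_0\le u$. Suppose that $f:[u]\to[G]$ is within statistical distance $u^{-\gamma-1}$ of fully random on every set of $n_0$ keys. If $|A|\ge n_0$, then with probability $1-O(u^{-\gamma-1})$, every value is taken by $(1\pm\xi)|A|/G$ keys of $A$.*

*Proof.* Independently of $f$, sample a uniform subset $A'\subseteq A$ of size $n_0$. Let $\mathcal D$ be the event that the frequency of some value in $A'$ differs from $1/G$ by more than $\xi/(2G)$. Conditioning on $A'$ and using the Chernoff bound gives
$$\Pr[\mathcal D]\le u^{-\gamma-1}+2G\exp\big(-n_0\xi^2/(12G)\big)=O(u^{-\gamma-1}).$$

Now fix an $f$ for which some value has frequency $q$ in $A$, with $\Delta=|q-1/G|>\xi/G$. Then $q\le2\Delta/\xi$. The frequency of this value in $A'$ has mean $q$ and variance at most $q/n_0$. By Chebyshev's inequality, it differs from $q$ by $\Delta/2$ or more with probability at most
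$$\frac{4q}{n_0\Delta^2}\le\frac{8G}{n_0\xi^2}\le\frac12.$$
So $\mathcal D$ has probability at least $1/2$ for every such $f$. Hence such an $f$ occurs with probability at most $2\Pr[\mathcal D]$. ∎

In the next two proofs, we may assume $n_0\le u$. Otherwise, a fully random table fits within the space bound.

### 8.3 Proof of Theorem 3

We shrink the set in independent stages, as in [CRSW13]. Let $\xi=1/(4\gamma ws)$ and $n_0=\lceil32(\gamma+3)w/\xi^2\rceil$. Generate each bit of $h$ by an independent function from Theorem 2, for sets of size $n_0$ and with error $u^{-\gamma-1}$.

To test $h(x)<p$, compute bits from the most significant end until one differs from the corresponding bit of $p$. Each bit agrees independently with probability at most $2/3$. This proves item 3.

Let $J$ be the largest integer with $2^{-J}\ge p$, and let $A_j=\{x\in A\mid h(x)<2^{-j}\}$. Let $j^*$ be the first $j\le J$ with $|A_j|\le n_0$, or $J$ if there is none. Apply Lemma 12 with $G=2$ at each stage before $j^*$. Except with probability $O(wu^{-\gamma-1})$,
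$$|A_{j^*}|=\Big(1\pm\frac1{2s}\Big)|A|\,2^{-j^*}.$$
If $j^*=J$, this is at most $3s$. So $|A_{j^*}|\le n_0$ in either case.

The remaining bit functions are independent of those used to determine $j^*$ and $A_{j^*}$. We may replace them by fully random bits on $A_{j^*}$, at a cost of $O(wu^{-\gamma-1})$ in statistical distance. This proves item 2.

After the replacement, $|X|$ is binomial with a mean $\mu'$ satisfying $|\mu'-\mu|\le1/2$. Put $a=\delta\mu+1/2$. The Chernoff bound gives
$$\Pr\big[\,\big||X|-\mu'\big|\ge a\,\big]\le2\exp\Big(-\frac{a^2}{2\mu'+a}\Big)\le2\exp(-\mu\delta^2/3),$$
since $2\mu'+a\le3(\mu+\frac12)$ and $a^2\ge\delta^2\mu(\mu+\frac12)$. This proves item 1. ∎

### 8.4 Proof of Theorem 4

**The hash function.** Let $C$ be a sufficiently large constant, and let $Z=(\gamma+3)w$. Let $D$ be the least power of two that is at least $CkZ^2/\eta$. Put
$$n_0=16ZkD^3,\qquad \ell=\lceil\log(Cn_0/\eta)\rceil.$$
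Use Theorem 2, for sets of size $n_0$ and with error $u^{-\gamma-1}$, to obtain
$$f(x)=(\beta(x),\sigma(x),\theta(x))\in[k]\times[D]\times\{0,1\}^\ell.$$
The bucket of $x$ is $\beta(x)$, and its *group* is $(\beta(x),\sigma(x))$.

Each group has its own pairwise independent function into $\log R$ bits, given by a random Toeplitz matrix and a random shift. To compute the local value of $x$, apply the function of its group and XOR $\theta(x)$ into the top $\ell$ bits. A result $i\in\{0,\dots,R-1\}$ represents the value $(i+1)/R$. The time and space are as claimed.

Given $f$, the local values are uniform and pairwise independent, and different groups are independent. Any tie has total probability at most $u^2/R=u^{-\gamma-2}$, so we consider only strict minima. Under fully random hashing, a given key in a bucket of $n_i$ keys is the strict minimum with value $q$ with probability
$$R^{-1}(1-q)^{n_i-1}.\tag{6}$$

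**Small sets.** Suppose $|A|\le n_0$. Replace $f$ by a fully random function, at a cost of $u^{-\gamma-1}$, and condition on $\beta$. The buckets are now independent. The top $\ell$ bits of the local values are fully random and independent of the lower bits.

For a key to be the minimum with value $q$, the top bits of every other key in its bucket must be at least its own. The probability corresponding to (6) is therefore at most
$$R^{-1}(1-q+2^{-\ell})^{n_i-1}.$$
For $q\le1/2$, this exceeds (6) by a factor $\exp(O(n_i2^{-\ell}))$. For the values $q>1/2$, which are recorded as one symbol, we compare the sums with integrals. Our sum is at most $(\frac12+2^{-\ell})^{n_i}/n_i$, and the sum of (6) is at least $(\frac12-\frac1R)^{n_i}/n_i$. The ratio is again $\exp(O(n_i2^{-\ell}))$.

Multiplying over the buckets gives the factor $\exp(O(n_02^{-\ell}))\le1+\eta$, as required.

**Large sets.** Suppose $|A|>n_0$, and let $\bar n=|A|/k\ge D^3$. By Lemma 12, except with probability $O(u^{-\gamma-1})$, every group contains $(1\pm1/D)\bar n/D$ keys. Condition on such an $f$. Every bucket then has size $n_i=(1\pm1/D)\bar n$. The bucket sizes satisfy the same bound under fully random hashing, with the same failure probability.

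Let $q^*=Z/\bar n\le1/2$, and consider a value $q\le q^*$. By (1), a group has no value at most $q$ with probability at most
$$\big(1+(1-1/D)\,q\bar n/D\big)^{-1}.$$
Hence any $D-1$ groups all have no such value with probability at most $\exp(-q\bar n+O(Z^2/D))$.

This has two consequences. First, the probability that some bucket has its minimum above $q^*$ is $O(ke^{-Z})=O(u^{-\gamma-1})$. Second, a given key is the strict minimum of its bucket with value $q$ with probability at most
$$R^{-1}\exp\big(-q\bar n+O(Z^2/D)\big).$$
In comparison, (6) is at least $R^{-1}\exp(-q\bar n-O(Z^2/D))$.

Define $\rho(q)=\bar ne^{-q\bar n}/R$, so that $\sum_q\rho(q)\le1$. Consider an outcome with min-keys $\vec x$, each in its assigned bucket, and values $q_i\le q^*$. For large enough $C$, its conditional probability with strict minima is
$$\text{at most }e^{\eta/4}\prod_i\frac{\rho(q_i)}{n_i}\text{ under }h,\qquad\text{at least }e^{-\eta/4}\prod_i\frac{\rho(q_i)}{n_i}\text{ under fully random hashing.}\tag{7}$$
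In each experiment, $n_i$ denotes that experiment's own bucket size.

Let $H(\vec x)\in[0,1]$ be the sum of $\prod_i\rho(q_i)$ over all $\vec q$ with entries at most $q^*$ for which $(\vec x,\vec q)\in\mathcal E$. Order $A$ uniformly at random, and let $\vec X$ list the first key in each bucket. Put $H(\vec X)=0$ if some bucket is empty. Given the buckets, $\vec X$ consists of one independent uniform key from each. Summing (7) therefore gives
$$\Pr_h[\mathcal E]\le e^{\eta/4}\,\mathbb E_hH(\vec X)+O(u^{-\gamma-1}),$$
$$\mathbb E_{\text{fully random}}H(\vec X)\le e^{\eta/4}\Pr_{\text{fully random}}[\mathcal E]+O(u^{-\gamma-1}).$$

Finally, fix the order. We can couple the two bucket assignments so that they agree on the first $n_0$ keys, except with probability $u^{-\gamma-1}$. These keys hit every bucket, except with probability $ke^{-n_0/k}$. When both events hold, $\vec X$ is the same in the two experiments. The two expectations of $H(\vec X)$ thus differ by $O(u^{-\gamma-1})$. Since $e^{\eta/2}\le1+\eta$, the theorem follows. ∎

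## References

- [ABHKT24] A. Aamand, I. O. Bercea, J. B. T. Houen, J. Klausen, M. Thorup. Hashing for sampling-based estimation. arXiv, 2024.
- [AGHP92] N. Alon, O. Goldreich, J. Håstad, R. Peralta. Simple constructions of almost $k$-wise independent random variables. *Random Structures & Algorithms*, 1992.
- [AKKRT20] A. Aamand, J. B. T. Knudsen, M. B. T. Knudsen, P. M. R. Rasmussen, M. Thorup. Fast hashing with strong concentration bounds. STOC 2020.
- [BBKHT23] I. O. Bercea, L. Beretta, J. Klausen, J. B. T. Houen, M. Thorup. Locally uniform hashing. FOCS 2023.
- [CP14] T. Christiani, R. Pagh. Generating $k$-independent variables in constant time. FOCS 2014.
- [CPT15] T. Christiani, R. Pagh, M. Thorup. From independence to expansion and back again. STOC 2015.
- [CRSW13] L. E. Celis, O. Reingold, G. Segev, U. Wieder. Balls and bins: Smaller hash families and faster evaluation. *SIAM J. Comput.*, 2013.
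- [DKRT15] S. Dahlgaard, M. B. T. Knudsen, E. Rotenberg, M. Thorup. Hashing for statistics over $k$-partitions. FOCS 2015.
- [DM90] M. Dietzfelbinger, F. Meyer auf der Heide. A new universal class of hash functions and dynamic hashing in real time. ICALP 1990.
- [DR09] M. Dietzfelbinger, M. Rink. Applications of a splitting trick. ICALP 2009.
- [FFGM07] P. Flajolet, É. Fusy, O. Gandouet, F. Meunier. HyperLogLog: The analysis of a near-optimal cardinality estimation algorithm. AofA 2007.
- [HT22] J. B. T. Houen, M. Thorup. Understanding the moments of tabulation hashing via chaoses. ICALP 2022.
- [KK12] P. Kar, H. Karnick. Random feature maps for dot product kernels. AISTATS 2012.
- [LOZ12] P. Li, A. B. Owen, C.-H. Zhang. One permutation hashing. NIPS 2012.
- [MRRR14] R. Meka, O. Reingold, G. N. Rothblum, R. D. Rothblum. Fast pseudorandomness for independence and load balancing. ICALP 2014.
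- [Mye99] G. Myers. A fast bit-vector algorithm for approximate string matching based on dynamic programming. *J. ACM*, 1999.
- [NN93] J. Naor, M. Naor. Small-bias probability spaces: Efficient constructions and applications. *SIAM J. Comput.*, 1993.
- [PP08] A. Pagh, R. Pagh. Uniform hashing in constant time and optimal space. *SIAM J. Comput.*, 2008.
- [Sie04] A. Siegel. On universal classes of extremely random constant-time hash functions. *SIAM J. Comput.*, 2004.
- [Tho13] M. Thorup. Simple tabulation, fast expanders, double tabulation, and high independence. FOCS 2013.
- [Tho18] M. Thorup. `Sample(x)=(a*x<=t)` is a distinguisher with probability 1/8. *SIAM J. Comput.*, 2018.
- [VC71] V. N. Vapnik, A. Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. *Theory Probab. Appl.*, 1971.
- [VV86] L. G. Valiant, V. V. Vazirani. NP is as easy as detecting unique solutions. *Theoret. Comput. Sci.*, 1986.
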